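\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Far-from-equilibrium fluctuation-dissipation inequalities
for Ising-Glauber ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two-sided bounds on the response function of an Ising-Glauber
ferromagnet with arbitrary non-negative couplings, arbitrary fields and any
initial distribution. After a quench from independent spins, the bounds involve
only the ordinary spin-spin correlation function and magnetisation curves. When
the relaxation is monotone, the integrated violation of the
fluctuation-dissipation theorem is at most the change of the magnetisation,
uniformly in time and volume and with an optimal constant. For the homogeneous
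model, we prove that the fluctuation-dissipation ratio tends to one
exponentially in the waiting time, uniformly in the observation time,
everywhere off the transition line. On that line the relative violation is not
even integrable. The inequalities are applied to critical aging from the
ordered state and to metastable states.
\end{abstract}

\section{Introduction}
At equilibrium, the response of a system can be read from its spontaneous
fluctuations. For Ising spins at temperature $T=1/\beta$, let
$R_{ij}(t,s)=\delta\langle\sigma_i(t)\rangle/\delta h_j(s)$ be the response
function and $C_{ij}(t,s)$ the connected correlation of $\sigma_i(t)$ and
$\sigma_j(s)$. The fluctuation-dissipation theorem (FDT) says that
\begin{equation}
  V_{ij}(t,s)=\partial_sC_{ij}(t,s)-TR_{ij}(t,s)
  \label{defV}
\end{equation}
vanishes. Far from equilibrium it does not, and the departure is usually
measured by the fluctuation-dissipation (FD) ratio
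$X=TR/\partial_sC$~\cite{CK94} and by its limit
$X_\infty=\lim_{s\to\infty}\lim_{t\to\infty}X(t,s)$.

Chatelain~\cite{Chatelain03} found an exact far-from-equilibrium expression of
$R$ for a sequential heat-bath dynamics. It replaces $C$ by a more complicated
correlation, which involves the average of the spin in its Weiss field. The
result was extended to other update rules~\cite{Ricci03,LCZ05} and to general
Markov processes~\cite{BMW09}, and exact fluctuation-response relations are now
available for non-stationary jump processes~\cite{AE26,Vu26}. These identities
contain quantities built from the transition rates. They do not say how far $R$
can lie from the derivative of the ordinary correlation function.

The standard answer to this question is the bound of Cugliandolo, Dean and
Kurchan~\cite{CDK97}, by which $|V|$ is at most a constant times the square
root of the entropy production rate. Spectral inequalities based on dissipation
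have recently been obtained for steady states~\cite{Gu26}. The bound
of~\cite{CDK97} has two weaknesses. Its time integral diverges when the
relaxation is slow. It also does not decrease with $t-s$, whereas $R$ does, so
it gives no information on $X_\infty$. The value $X_\infty=1$ is expected above
the critical temperature $T_c$ and is found in solvable
models~\cite{GL00,GL02,Garriga05}, but we know of no proof for the Ising model
in dimension $d\ge2$. For metastable states, an approximate FDT has been
derived by assuming a single slow eigenvalue~\cite{Baez03}.

Here we study ferromagnets. Section~2 shows that their probability currents
evolve under a positive semigroup. Section~3 contains the fluctuation-dissipation
inequalities, and section~4 applies them to the homogeneous model. The results
are the following.
(i)~The complicated correlation of~\cite{Chatelain03} can be eliminated in
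favour of $C$ itself, with an explicit error, equations~(\ref{main})
and~(\ref{product}).
(ii)~For monotone relaxation the error is linear in the decay rate of the
magnetisation and is always integrable in time, equations~(\ref{mono})
and~(\ref{zfc}). It bounds the critical aging response in terms of the
magnetisation curve alone, equation~(\ref{trm}).
(iii)~Off the transition line, the FDT is restored in relative terms and
uniformly in $t$, equation~(\ref{uniform}), so that $X_\infty=1$.
(iv)~This restoration singles out $T_c$ exactly, equation~(\ref{dichotomy}).
We do not determine $X_\infty$ for the unmagnetised quench to $T\le T_c$.

\section{The Ising-Glauber ferromagnet}
\subsection{Useful relations on probability currents}
Consider $N$ spins $\sigma_k=\pm1$ which flip one at a time. The configurations
are the vertices of a hypercube. We orient each edge $e=(\sigma,\sigma')$ so
that $\sigma'$ is obtained from $\sigma$ by raising one spin. The rates $W$ are
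positive and satisfy detailed balance with respect to a distribution $\pi$:
\begin{equation}
  \omega_e=\pi(\sigma)W(\sigma\to\sigma')=\pi(\sigma')W(\sigma'\to\sigma).
\end{equation}
We assume that they are attractive: when one spin is raised, the rate of raising
another does not decrease and the rate of lowering it does not increase.

Let $L$ be the generator, $P_t=e^{tL}$, and $\rho_t$ the distribution at time
$t$. By detailed balance the density $u_t=\rho_t/\pi$ equals $P_tu_0$. For a
function $f$ of the spins, put $\dd f(e)=f(\sigma')-f(\sigma)$. The net downward
probability current along $e$ is then $\omega_e\,\dd u_t(e)$. Functions on edges
are given the scalar product $(a,b)=\sum_e\omega_ea_eb_e$. The adjoint of $\dd$,
from $L^2(\pi)$ to this space, is
\begin{equation}
  \dd^*a(\sigma)=\frac1{\pi(\sigma)}\Big[\sum_{e\text{ ends at }\sigma}\omega_ea_e
  -\sum_{e\text{ starts at }\sigma}\omega_ea_e\Big],
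\end{equation}
and $L=-\dd^*\dd$.

We look for a self-adjoint evolution on edges that reproduces the evolution of
gradients and preserves positivity. For continuous spins, this role is played by
the Witten Laplacian of Helffer and Sj\"ostrand~\cite{HS94}. Label the corners of
a square of the hypercube by the values of the two spins that vary, and its edges
by
\[
  p:(--)\to(+-),\quad q:(+-)\to(++),\quad
  p':(--)\to(-+),\quad q':(-+)\to(++).
\]
Give each square a weight $\kappa\ge0$, and define a self-adjoint operator $\KK$
by
\begin{equation}
  (a,\KK a)=\sum_\sigma\pi(\sigma)\,[\dd^*a(\sigma)]^2
  +\sum_{\rm squares}\kappa\,(a_p+a_q-a_{p'}-a_{q'})^2 .
  \label{form}
\end{equation}
The bracket in the last sum vanishes for a gradient. Hence
$\KK\dd=\dd\dd^*\dd=-\dd L$, and for any choice of the weights
\begin{equation}
  \dd P_t=e^{-t\KK}\dd .
  \label{intertwine}
\end{equation}

Two distinct edges are coupled in~(\ref{form}) only if they lie in a common
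square, and that square is unique. The coefficient of $2a_ea_{e'}$ is $-\kappa$
for opposite sides. For adjacent sides it is
\begin{equation}
\begin{aligned}
  (p,p')&:\ \frac{\omega_p\omega_{p'}}{\pi_{--}}-\kappa, &\qquad
  (q,q')&:\ \frac{\omega_q\omega_{q'}}{\pi_{++}}-\kappa,\\
  (p,q)&:\ \kappa-\frac{\omega_p\omega_q}{\pi_{+-}}, &
  (p',q')&:\ \kappa-\frac{\omega_{p'}\omega_{q'}}{\pi_{-+}} .
\end{aligned}
\label{coeffs}
\end{equation}
On this square, attractiveness reads
\[
  \frac{\omega_{p'}}{\pi_{--}}\le\frac{\omega_q}{\pi_{+-}},\qquad
  \frac{\omega_p}{\pi_{--}}\le\frac{\omega_{q'}}{\pi_{-+}},\qquad
  \frac{\omega_{q'}}{\pi_{++}}\le\frac{\omega_p}{\pi_{+-}},\qquad
  \frac{\omega_q}{\pi_{++}}\le\frac{\omega_{p'}}{\pi_{-+}} .
\]
Multiply these four inequalities by $\omega_p$, $\omega_{p'}$, $\omega_q$ and
$\omega_{q'}$ respectively. They then say that each fraction in the first line
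of~(\ref{coeffs}) is at most each fraction in the second line. We choose
$\kappa$ to be the larger fraction of the first line. All off-diagonal elements
of $\KK$ are then non-positive, so all elements of $e^{-t\KK}$ are non-negative.
Together with~(\ref{intertwine}), this gives on every edge
\begin{equation}
  |\dd u_t|\le e^{-t\KK}|\dd u_0| .
  \label{kato}
\end{equation}
It also gives $\dd P_tf\ge0$ whenever $\dd f\ge0$. In particular an increasing
density stays increasing, a property used by Peres and Winkler~\cite{PW13}.
Inequality~(\ref{kato}) extends it to currents of both signs.

\subsection{The model and its dynamics}
The equilibrium distribution of the ferromagnet is
\begin{equation}
  \pi(\sigma)\propto\exp\beta\Big(\sum_{k<l}J_{kl}\sigma_k\sigma_l
  +\sum_kH_k\sigma_k\Big),\qquad J_{kl}\ge0,
\end{equation}
where the fields $H_k$ may have any signs. Each spin $\sigma_j$ is redrawn at
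unit rate, with mean
\begin{equation}
  w_j(\sigma)=\tanh\beta\Big(\sum_{k\ne j}J_{jk}\sigma_k+H_j\Big).
\end{equation}
The flip rate $(1-\sigma_jw_j)/2$ is attractive. Let $\Pi_jf$ be the average of
$f$ over an update of site $j$, and
$\nabla_jf=\frac12(f|_{\sigma_j=1}-f|_{\sigma_j=-1})$. Neither depends on
$\sigma_j$, and
\begin{equation}
  L=\sum_j(\Pi_j-1),\qquad f=\Pi_jf+(\sigma_j-w_j)\nabla_jf .
  \label{split}
\end{equation}

We write $\langle\cdot\rangle_s$ for the average over $\rho_s$, and
$m_j(s)=\langle\sigma_j\rangle_s$. Let $\tilde w_j$ be the mean of $\sigma_j$
under $\rho_s$, conditioned on the other spins. On an edge $e=(\sigma,\sigma')$
in the direction $j$,
\begin{equation}
  [\rho_s(\sigma)+\rho_s(\sigma')](\tilde w_j-w_j)=2\omega_e\,\dd u_s(e).
  \label{edge}
\end{equation}
Since $\dd\sigma_j$ equals $2$ on these edges and $0$ on the others, the signed
and absolute currents through spin $j$ are
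\begin{equation}
  -\dot m_j(s)=(\dd u_s,\dd\sigma_j),\qquad
  I_j(s):=\langle|\tilde w_j-w_j|\rangle_s=(|\dd u_s|,\dd\sigma_j).
  \label{currents}
\end{equation}
Finally, let $m_i^\pm(\tau)$ be the magnetisation a time $\tau$ after a start
from the configuration with all spins equal to $\pm1$. Because $P_\tau\sigma_i$
is increasing, its values lie in the interval $[m_i^-(\tau),m_i^+(\tau)]$, whose
length we denote by $\Delta_i(\tau)$.

\section{Fluctuation-dissipation inequalities}
\subsection{Far-from-equilibrium inequality}
Put $f=P_{t-s}\sigma_i$. To first order, a field $h_j$ changes $w_j$ by
$\beta h_j(1-w_j^2)$, and thus changes $L$ by $\beta h_j(1-w_j^2)\nabla_j$. The
response function is therefore
\begin{equation}
  TR_{ij}(t,s)=\langle(1-w_j^2)\nabla_jf\rangle_s
  =\langle\Pi_j[(\sigma_j-w_j)f]\rangle_s\ \ge0 .
  \label{resp}
\end{equation}
The last average is the continuous-time form of the estimator
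of~\cite{Chatelain03,Ricci03}. For the correlation, one has
$\partial_s\langle\sigma_jf\rangle_s=\langle L(\sigma_jf)-\sigma_jLf\rangle_s$,
and only the update of site $j$ contributes to the difference.
By~(\ref{split}), $\Pi_j(\sigma_jf)=w_j\Pi_jf+(1-w_j^2)\nabla_jf$, so that
\begin{equation}
  \partial_s\langle\sigma_i(t)\sigma_j(s)\rangle-TR_{ij}(t,s)
  =\langle(w_j-\sigma_j)\Pi_jf\rangle_s .
  \label{unconn}
\end{equation}
Subtracting $m_i(t)\dot m_j(s)$ gives
\begin{equation}
  V_{ij}(t,s)=\big\langle(w_j-\sigma_j)\,[\Pi_jf-m_i(t)]\big\rangle_s .
  \label{exact}
\end{equation}
This identity is the lattice analogue of the starting point of~\cite{CDK97}.

The square bracket in~(\ref{exact}) does not depend on $\sigma_j$, so
$\sigma_j$ may be replaced by $\tilde w_j$. Both $\Pi_jf$ and $m_i(t)$ are
averages of $f$, so the bracket is at most $\Delta_i(t-s)$ in modulus. It follows
that $|V_{ij}(t,s)|\le\Delta_i(t-s)I_j(s)$.

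The current $I_j(s)$ depends on the unknown distribution $\rho_s$, but it can be
traced back to the initial state. We use~(\ref{currents}), (\ref{kato}), the
self-adjointness of $\KK$ and~(\ref{intertwine}), in this order:
\[
  I_j(s)\le(e^{-s\KK}|\dd u_0|,\dd\sigma_j)=(|\dd u_0|,\dd P_s\sigma_j).
\]
Rewriting the last member with~(\ref{edge}), we obtain
\begin{equation}
  \boxed{\ |\partial_sC_{ij}(t,s)-TR_{ij}(t,s)|\le\Delta_i(t-s)
  \sum_k\big\langle|\tilde w_k-w_k|\,\nabla_kP_s\sigma_j\big\rangle_0\ }
  \label{main}
\end{equation}
for all $t\ge s\ge0$, every ferromagnet and every initial distribution.

Suppose that the initial spins are independent with mean $m_0\in(-1,1)$. The
quench from infinite temperature is the case $m_0=0$. Then $\tilde w_k=m_0$ and
$C_{jk}(s,0)=(1-m_0^2)\langle\nabla_kP_s\sigma_j\rangle_0$. Since
$|m_0-w_k|\le1+|m_0|$ and $\nabla_kP_s\sigma_j\ge0$,
\begin{equation}
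  |V_{ij}(t,s)|\le\frac{\Delta_i(t-s)}{1-|m_0|}\sum_kC_{jk}(s,0)
  =(1+|m_0|)\,\Delta_i(t-s)\,\frac{\partial m_j(s)}{\partial m_0}.
  \label{product}
\end{equation}
The response is thus confined to an interval which is determined by the ordinary
correlation function and by magnetisation curves. Neither the couplings nor the
rates appear. No constant depends on $N$. For bounded couplings of finite range,
information propagates at finite speed (see~(\ref{cone}) below), so all terms
converge and the inequality holds in the thermodynamic limit.

\subsection{Monotone relaxation}
We call the relaxation monotone when $u_0$ is increasing, that is, when
$\tilde w_k\ge w_k$ for all $k$ at time $0$. Three examples are the start from all
spins up, the start from equilibrium in any higher field, and independent spins
with $m_0\ge\max_k\tanh\beta(\sum_lJ_{kl}+H_k)$.

In this case $\dd u_s\ge0$ at all times, and~(\ref{currents}) gives
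$I_j=-\dot m_j$. By~(\ref{edge}), equation~(\ref{exact}) becomes
\begin{equation}
  V_{ij}(t,s)=|\dot m_j(s)|\,[m_i(t)-\mu],\qquad
  m_i^-(t-s)\le\mu\le m_i^+(t-s),
  \label{meanvalue}
\end{equation}
where $\mu$ is the average of $\Pi_jf$ over the edges in the direction $j$, with
weights proportional to $\omega_e\,\dd u_s(e)$. In particular
\begin{equation}
  \boxed{\ |\partial_sC_{ij}(t,s)-TR_{ij}(t,s)|\le|\dot m_j(s)|\,\Delta_i(t-s).\ }
  \label{mono}
\end{equation}
Similarly, the right-hand side of~(\ref{unconn}) is at most $|\dot m_j(s)|$ in
modulus. Integrating over the time at which the field is applied, we find for
the zero-field-cooled susceptibility
$\chi^{\rm ZFC}_{ij}(t,s)=\int_s^tR_{ij}(t,s')\,ds'$
\begin{equation}
  \big|T\chi^{\rm ZFC}_{ij}(t,s)-\langle\sigma_i(t)\sigma_j(t)\rangle
  +\langle\sigma_i(t)\sigma_j(s)\rangle\big|\le m_j(s)-m_j(t).
  \label{zfc}
\end{equation}
However slow the relaxation, the integrated violation never exceeds the change of
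the magnetisation.

These bounds are never weaker than the entropic one. Let $e_j$ be the entropy
production rate due to the flips of spin $j$. The inequality
$(x-y)\ln(x/y)\ge2(x-y)^2/(x+y)$, applied to the two opposite flows along each
edge, and the Cauchy-Schwarz inequality give $I_j\le\sqrt{2e_j}$.

The constants in~(\ref{mono}) and~(\ref{zfc}) are optimal. Take two spins with
$J_{12}=J$, $H_1=-J$ and $H_2=0$. Start with $\sigma_2=1$, and with
$\sigma_1=-1$ with probability $\epsilon<1/2$. The density $u_0$ is increasing.
As $\beta J\to\infty$, one finds $\dot m_2(0)\to-2\epsilon$ and
$V_{12}(0,0)\to4\epsilon(1-\epsilon)$, while $\Delta_1(0)=2$. This
saturates~(\ref{mono}) as $\epsilon\to0$. The right-hand side of~(\ref{unconn})
tends to $2\epsilon$, which saturates~(\ref{zfc}) at short times.

The same argument covers two other situations. First, the fields may be lowered
during the evolution. A step $H_k\to H_k-\delta_k$ with $\delta_k\ge0$ multiplies
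the density relative to the current equilibrium by a constant times
$\exp\beta\sum_k\delta_k\sigma_k$, so this density remains increasing.
Equations~(\ref{meanvalue})--(\ref{zfc}) therefore hold along any sequence of
downward steps, with $m_i^\pm$ computed for the evolution from $s$ to $t$.
Continuous sweeps follow by passing to the limit. Second, the spins may be
updated sequentially in any fixed order, as in~\cite{Chatelain03}. An update
replaces $u$ by $\Pi_ku$, which is again increasing. The calculation leading
to~(\ref{exact}) then applies to each update of site $j$, with time derivatives
replaced by differences across that update.

\subsection{Equilibrium limit, uniformly in the observation time}
We now take the infinite lattice $\mathbb{Z}^d$, $d\ge2$, with nearest-neighbour
coupling $J>0$ and uniform field $H$. The initial spins are independent with
arbitrary means, which includes any fixed configuration. We assume that $(T,H)$
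is not on the transition line $\{H=0,\ T\le T_c\}$. Distances are $\ell^1$
distances. The constants $K,c>0$ depend only on $d$, $\beta J$ and $\beta H$, and
may change from line to line.

Off the transition line, the effect of boundary conditions decays exponentially
with the distance. This is proved in~\cite{ABF87,Higuchi93} for $T>T_c$ and
in~\cite{Ott20} for $H\ne0$. For attractive dynamics, this property implies
exponential convergence to equilibrium, uniformly in the initial
configuration~\cite{MO94}:
\begin{equation}
  \Delta(\tau)\le Ke^{-c\tau}.
  \label{expdecay}
\end{equation}
This does not yet control $X$, because $R$ is itself exponentially small in
$t-s$. We have to compare $V$ with $R$ without losing even a power of $t-s$. We
use the update support of Lubetzky and Sly~\cite{LS13,LS16}, who introduced it
and compared it with the magnetisation in their study of cutoff. At very high
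temperature, related spectral information is given by Minlos~\cite{Minlos96}.

\paragraph{The update support.}
Attach to each update an independent uniform variable $U\in[-1,1]$, and set the
spin to $+1$ if and only if $U<w_j$. Over a time window of length $\tau$, the
final spin at $x$ is a random increasing function $\varphi^x$ of the
configuration at the beginning of the window. Let $\DD^x$ be the set of spins on
which $\varphi^x$ really depends. For $x=0$ we write $\varphi_\tau$ and
$\DD_\tau$. With $\EE$ and $\PP$ referring to the updates,
$\EE\varphi_\tau=P_\tau\sigma_0$ and $\PP(\DD_\tau\ne\emptyset)=\Delta(\tau)/2$.

Let $\ell_x$ be the largest number of updates in a chain that starts at $x$ and
runs backwards in time through neighbouring sites. The event $\ell_x<n$ is
determined by the updates at distance less than $n$ from $x$. On this event
$\varphi^x$ is determined by the same updates, and $\DD^x$ lies in the same ball.
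Counting chains gives
\begin{equation}
  \PP(\ell_x\ge n)\le\frac{(2d\tau)^n}{n!}\le e^{-n}
  \quad\text{for } n\ge v\tau,\qquad v=2de^2 .
  \label{cone}
\end{equation}
We shall use the three functions
\[
  g_\tau(x)=\PP(x\in\DD_\tau),\qquad
  F_\tau(x)=\EE\big[|\DD_\tau|\one_{x\in\DD_\tau}\big],\qquad
  r_\tau(x)=TR^{\rm eq}_{0x}(\tau).
\]
By~(\ref{resp}),
$r_\tau(x)=\EE\langle(1-w_x^2)\nabla_x\varphi_\tau\rangle_{\rm eq}$, so
$0\le r_\tau\le g_\tau$. In what follows, $\|\cdot\|$ stands for either the
$\ell^1$ or the $\ell^\infty$ norm over sites.

\paragraph{Bounds in terms of $F$.}
Put $\tau=t-s$, and fix the function $\varphi=\varphi_\tau$ of the window
$(s,t]$, with support $\DD$. It is independent of $\sigma(s)$. Run an equilibrium
copy of the system with the same updates. At time $s$ the two copies differ at a
given site with probability at most $\Delta(s)/2$.

The function $(1-w_j^2)\nabla_j\varphi$ lies in $[0,1]$, vanishes unless
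$j\in\DD$, and depends on at most $|\DD|+2d$ spins. Comparing the two copies and
averaging over $\varphi$ gives
\begin{equation}
  |TR_{0j}(t,s)-r_\tau(j)|\le Ke^{-cs}F_\tau(j).
  \label{RF}
\end{equation}
Next, (\ref{exact}) reads $V_{0j}=\EE\,\Phi_j$, with
$\Phi_j=\langle(w_j-\sigma_j)(\Pi_j\varphi-\langle\varphi\rangle_s)\rangle_s$.
This vanishes if $\DD$ is empty. The function being averaged is bounded by $4$,
depends on at most $|\DD|+2d+1$ spins, and has zero equilibrium mean. Hence
$|\Phi_j|\le K|\DD|e^{-cs}$.

We also need decay in space. For $j\notin\DD$, $\Phi_j$ is the covariance of
$w_j-\sigma_j$ and $\varphi$ under $\rho_s$. Given a site $x$ and an integer $n$,
consider the window of length $\min(s,n/v)$ that ends at $s$. By~(\ref{cone}),
$\ell_x<n$ with probability at least $1-e^{-n}$. If the window does not reach
time $0$, then by~(\ref{expdecay}) $\DD^x$ is also empty, except with probability
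$Ke^{-cn}$. In both cases $\sigma_x(s)$ coincides, with probability at least
$1-Ke^{-cn}$, with a function of the updates and initial spins within distance
$n$ of $x$. We make this replacement on $\DD$ and on the neighbourhood of $j$,
with $n$ of the order of ${\rm dist}(j,\DD)/3$. The two factors of the covariance
become independent, so $|\Phi_j|\le K|\DD|e^{-c\,{\rm dist}(j,\DD)}$. For small
distances this bound is trivial. The geometric mean of the two bounds on
$\Phi_j$, averaged over $\varphi$, gives
\begin{equation}
  |V_{0j}(t,s)|\le Ke^{-cs}\sum_xe^{-c|x-j|}F_\tau(x).
  \label{VF}
\end{equation}

\paragraph{A recursion for $F$.}
It remains to show that $\|F_\tau\|\le K\|r_\tau\|$ for all $\tau$. At
equilibrium, each spin takes each value with conditional probability at least
$\eta=\frac12[1-\tanh\beta(2dJ+|H|)]$, and $1-w_x^2\ge\eta$. If $x\in\DD_\tau$,
some configuration of the other spins of $\DD_\tau$ gives
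$\nabla_x\varphi_\tau=1$. Distinguishing the cases $|\DD_\tau|\le n$ and
$|\DD_\tau|>n$, we get for every integer $n\ge1$
\begin{equation}
  g_\tau\le\eta^{-n}r_\tau+F_\tau/n .
  \label{gbound}
\end{equation}

Now extend the window into the past by a time $\theta$. Then
$\DD_{\tau+\theta}\subset\bigcup_{x\in\DD_\tau}\DD^x$, where the sets $\DD^x$
refer to the added window and are independent of $\DD_\tau$. The mean size
$G_\tau=\EE|\DD_\tau|$ is therefore submultiplicative. It has a decay rate
$\gamma=-\lim\tau^{-1}\ln G_\tau$, and $G_\tau\ge e^{-\gamma\tau}$ for all
$\tau$. The origin is not updated with probability $e^{-\tau}$, so $\gamma\le1$.
Moreover $G_\tau^2\le\PP(\DD_\tau\ne\emptyset)\,\EE|\DD_\tau|^2$,
and~(\ref{cone}) gives $\EE|\DD_\tau|^2\le K(1+\tau)^{2d}$. Thus $\gamma>0$
by~(\ref{expdecay}).

The same inclusion gives
$F_{\tau+\theta}(y)\le\EE\sum_{x,x'\in\DD_\tau}\one_{y\in\DD^x}|\DD^{x'}|$.
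Restricted to the events $\ell_x<|x-x'|/3$ and $\ell_{x'}<|x-x'|/3$, the two
factors depend on disjoint sets of updates. Therefore
\[
  \EE\big[\one_{y\in\DD^x}|\DD^{x'}|\big]
  \le g_\theta(y-x)\,G_\theta+B(y-x,x'-x),
\]
where $B(y,x')=\EE\big[\one_{y\in\DD^0}|\DD^{x'}|\,;\
\max(\ell_0,\ell_{x'})\ge|x'|/3\big]$. The sum $B_\theta=\sum_{y,x'}B(y,x')$ is
finite, by~(\ref{cone}) and the Cauchy-Schwarz inequality. Summing over $x$ and
$x'$ and using Young's inequality for convolutions, we obtain
\[
  \|F_{\tau+\theta}\|\le G_\theta^2\,\|F_\tau\|+B_\theta\|g_\tau\| .
\]
The square of $G_\theta$ is the essential point: two distant parts of the support
must both survive, which costs twice the rate $\gamma$. We fix $\theta$ so large
that $G_\theta^2\le\frac12e^{-3\gamma\theta/2}$, and then $n$ so large that
$B_\theta/n\le\frac12e^{-3\gamma\theta/2}$. With~(\ref{gbound}),
\begin{equation}
  \|F_{\tau+\theta}\|\le e^{-3\gamma\theta/2}\|F_\tau\|+K\|r_\tau\| .
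  \label{recursion}
\end{equation}

\paragraph{Comparison with the equilibrium response.}
The equilibrium FDT gives
$r_\tau(x)=\langle\sigma_x(-L)P_\tau\sigma_0\rangle_{\rm eq}$, where $-L$ is
self-adjoint and non-negative. By the Cauchy-Schwarz inequality and translation
invariance, $\|r_\tau\|_\infty=r_\tau(0)$. By the spectral theorem, this is a
log-convex function of $\tau$. So is $\|r_\tau\|_1$, which is the limit over large
boxes $\Lambda$ of
$|\Lambda|^{-1}\langle M_\Lambda(-L)P_\tau M_\Lambda\rangle_{\rm eq}$ with
$M_\Lambda=\sum_{x\in\Lambda}\sigma_x$. Both norms are at least $\eta e^{-\tau}$.
Each therefore has a decay rate, which is at least $\gamma$ because
$r_\tau\le g_\tau$.

Both rates are in fact equal to $\gamma$. If the rate of $\|r_\tau\|_1$ were
larger, (\ref{recursion}) would force $\|F_\tau\|_1$ to decay at a rate larger
than $\gamma$, contradicting $\|F_\tau\|_1\ge G_\tau\ge e^{-\gamma\tau}$. For the
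other norm, (\ref{cone}) gives
$\|r_\tau\|_1\le K(1+\tau)^d\|r_\tau\|_\infty+Ke^{-2\tau}$, and $\gamma\le1$.

The convex function $\ln\|r_\tau\|+5\gamma\tau/4$ is consequently increasing for
large $\tau$. Hence
\[
  \|r_{\tau'}\|\le Ke^{5\gamma(\tau-\tau')/4}\|r_\tau\|
  \qquad\text{for all }0\le\tau'\le\tau .
\]
We iterate~(\ref{recursion}) down to a time in $[0,\theta)$, where $\|F\|$ is
bounded and $\|r\|$ is bounded below. The result is
\[
  \|F_\tau\|\le K\|r_\tau\|\sum_{l\ge0}e^{-\gamma\theta l/4}\le K\|r_\tau\| .
\]
Inserting this into~(\ref{RF}) and~(\ref{VF}), we conclude that in both norms,
and for all $t\ge s\ge0$,
\begin{equation}
  \boxed{\ \|V_{0\cdot}(t,s)\|
  +T\|R_{0\cdot}(t,s)-R^{\rm eq}_{0\cdot}(t-s)\|
  \le Ke^{-cs}\,T\|R^{\rm eq}_{0\cdot}(t-s)\| .\ }
  \label{uniform}
\end{equation}
The $\ell^\infty$ norm controls the local FD ratio
$TR_{00}/\partial_sC_{00}$, and the $\ell^1$ norm controls the ratio
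$T\sum_jR_{0j}/\sum_j\partial_sC_{0j}$ for a uniform field. For both, and for
all large enough $s$,
\begin{equation}
  \sup_{t\ge s}|X(t,s)-1|\le Ke^{-cs}.
  \label{Xone}
\end{equation}
Thus $X(t,s)\to1$ in whatever way $t$ and $s$ tend to infinity, and
$X_\infty=1$ at every point off the transition line.

\section{Application to the homogeneous Ising model}
\subsection{Relaxation at the critical temperature}
Take $H=0$ and start from all spins up. Write $m(t)$ for the magnetisation, so
that $\Delta=2m$. At $T_c$, $m(t)$ tends to the spontaneous magnetisation, which
vanishes~\cite{Yang52,ADS15}. By~(\ref{zfc}), the plot of $T\chi^{\rm ZFC}_{00}$
against $\langle\sigma_0(t)\sigma_0(s)\rangle$ lies within $m(s)$ of the
equilibrium line, uniformly in $t$. Equation~(\ref{mono}) gives the finer bound
\begin{equation}
  |V_{ij}(t,s)|\le2\,|\dot m(s)|\,m(t-s).
  \label{critical}
\end{equation}

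The thermoremanent susceptibility
$\chi^{\rm TRM}_{ij}(t,s)=\int_0^sR_{ij}(t,s')\,ds'$ can be bounded by the
magnetisation curve alone. We work on a finite torus and take the thermodynamic
limit at the end. Put $\tau=(t-s)/2$, and let $Y$ be the expectation of
$\sigma_j(s)$ conditioned on the configuration at time $s+\tau$. Detailed balance
gives $Y=P_\tau(\sigma_ju_s)/P_\tau u_s$. An attractive dynamics started from a
fixed configuration correlates increasing functions
positively~\cite{Harris77}. Since $u_s$ is increasing,
$Y\ge P_\tau\sigma_j\ge-m(\tau)$. Therefore $Y+m(\tau)$ is non-negative, with mean
$m(s)+m(\tau)$, and
\[
  C_{ij}(t,s)=\big\langle[Y+m(\tau)]\,[P_\tau\sigma_i-m(t)]\big\rangle_{s+\tau}
  \le[m(s)+m(\tau)]\,[m(\tau)-m(t)] .
\]
We integrate~(\ref{meanvalue}) over $s'\in[0,s]$, using $C_{ij}(t,0)=0$ and
$\mu\le m(t-s')$. This gives, at any temperature,
\begin{multline}
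  0\le T\chi^{\rm TRM}_{ij}(t,s)\le[m(s)+m(\tau)]\,[m(\tau)-m(t)]\\
  +\int_0^s|\dot m(s')|\,[m(t-s')-m(t)]\,ds' .
  \label{trm}
\end{multline}

To compare with scaling theory, we now assume the usual one-time law
$|\dot m(t)|\le K(1+t)^{-1-b}$ at $T_c$, with $0<b<1$. In terms of the critical
exponents, $b=\beta/\nu z$. At fixed $t/s>1$, the first term of~(\ref{trm}) is
$O(s^{-2b})$. In the second, $m(t-s')-m(t)\le Ks'(t-s)^{-1-b}$, so it is also
$O(s^{-2b})$. The response exponent, defined by
$\chi^{\rm TRM}\sim s^{-a_c}$ at fixed $t/s$, thus satisfies
\begin{equation}
  a_c\ge2\beta/\nu z ,
\end{equation}
with no scaling assumption on two-time functions. Below four dimensions, scaling
theory predicts equality~\cite{GL02,CGK06}. Likewise, (\ref{critical}) is
$O(s^{-1-2b})$ at fixed $t/s$, which is the predicted order of the aging
violation itself. By contrast, an excess free energy decaying as $s^{-d/z}$ turns
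the bound of~\cite{CDK97} into $s^{-(1+d/z)/2}$. In two dimensions, where
$z\simeq2.17$, this is not even integrable.

For a partial initial magnetisation we can only add a heuristic remark. If
$m_0\ne0$ acts at late times as a shift of the time origin, then
$\partial m/\partial m_0$ is proportional to $|\dot m|$, and~(\ref{product}) has
the same order as~(\ref{critical}). At $m_0=0$ this derivative is expected to
grow, because of the initial slip~\cite{JSS89}, and~(\ref{product}) is then of no
use at $T_c$.

\subsection{Relaxation below the critical temperature}
Start from all spins up at $T<T_c$ in a field $H<0$. The system lingers in a
metastable state and then decays by nucleation. The relaxation is monotone, so
$|V_{ij}(t,s)|\le2|\dot m(s)|$. The FDT therefore holds in the metastable state
up to twice the rate at which that state decays. This is a rigorous local form of
the conclusion of~\cite{Baez03}. It needs no assumption on the spectrum, and it
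holds in infinite volume, where many droplets grow at once.

Inequality~(\ref{zfc}) remains valid throughout the reversal. For a decay spread
over a time $\Theta$, the integrated entropic bound grows as $\sqrt\Theta$,
whereas the right-hand side of~(\ref{zfc}) never exceeds $2$. The same holds with
random couplings and random fields, along the descending branch of a hysteresis
loop swept at any speed. In the homogeneous model, (\ref{Xone}) applies once the
reversal is over.

\subsection{Quench from infinite temperature}
Consider finally the protocol simulated in~\cite{Chatelain03}, with $H=0$ and
$m_0=0$. Define the largest relative violation at waiting time $s$,
\begin{equation}
  \varepsilon(s)=\sup_{t\ge s}
  \frac{\sum_j|V_{0j}(t,s)|}{T\sum_jR_{0j}(t,s)} .
\end{equation}
For $T>T_c$ it decays exponentially, by~(\ref{uniform}).

At $t=s$ the denominator equals $\langle1-w_0^2\rangle_s\le1$. For $j\ne0$,
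(\ref{exact}) and translation invariance give
$\partial_s\langle\sigma_0\sigma_j\rangle_s=V_{0j}(s,s)+V_{0,-j}(s,s)$. The sum
$S(s)=\sum_j\langle\sigma_0\sigma_j\rangle_s$ is finite by~(\ref{cone}), and it
follows that
\[
  S(s)-S(s_0)\le2\int_{s_0}^s\varepsilon(s')\,ds' .
\]
Every limit point of $\rho_s$ is a translation-invariant Gibbs
state~\cite{Holley71}, and every such state is a mixture of the plus and minus
states~\cite{Raoufi20}. Its two-point function is thus that of the plus state,
which is not summable for $T\le T_c$~\cite{Simon80}. All terms of $S(s)$ are
non-negative~\cite{Harris77}, so Fatou's lemma gives $S(s)\to\infty$. We have
proved, for every $d\ge2$, that
\begin{equation}
\begin{aligned}
  &\varepsilon(s)\le Ke^{-cs}\ \text{ for large }s &&\text{if }T>T_c,\\
  &\int_{s_0}^\infty\varepsilon(s)\,ds=\infty\ \text{ for every }s_0
  &&\text{if }0<T\le T_c .
\end{aligned}
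\label{dichotomy}
\end{equation}

\section{Conclusion}
The exact far-from-equilibrium expressions of the response function require
observables built from the transition rates. For ferromagnets we have shown that
the ordinary correlation function is enough, up to the explicit
error~(\ref{main}). The derivation rests on a self-adjoint and
positivity-preserving evolution of the probability currents. For monotone
relaxation the error is given by magnetisation curves alone. It has an optimal
constant, it is integrable in time, and it has the order predicted for critical
aging from the ordered state. Off the transition line the FDT is restored
uniformly in the observation time, so $X_\infty=1$, and the exponential
restoration fails exactly when the line is reached.

These results have two limitations. Frustrated couplings are excluded, because
the positivity of $e^{-t\KK}$ relies on attractiveness. For the unmagnetised
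quench to $T\le T_c$, equation~(\ref{dichotomy}) shows that the violation is not
integrable, but gives neither $X_\infty$ nor the response exponent. In that case
currents of opposite signs cancel to a large extent, and~(\ref{kato}) discards
this cancellation.

\end{document}
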